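\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hslash}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
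\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Universality of deformation quantization]{Universality and undecidability of deformation quantization for normal affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the solvability of any system of polynomial equations in $k[x_1,\dots,x_n][[\hb]]$, whose unknowns depend on prescribed subsets of the variables, is equivalent to the existence of a deformation quantization of a normal affine Poisson variety. It follows that the quantization problem for normal affine varieties is undecidable, and in fact $\Sigma^1_1$-complete. We also obtain a normal Poisson variety that has star products modulo every power of $\hb$ but no quantization, and one that can be quantized over $\CC$ but not over $\RR$.
\end{abstract}

\keywords{Deformation quantization; Normal singularities; Universality; Undecidability}
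\subjclass[2020]{53D55, 13D10, 14B07, 16S80, 03D35}

\maketitle

\section{Introduction}

Bayen, Flato, Fr\o nsdal, Lichnerowicz and Sternheimer \cite{bffls} proposed to quantize a Poisson algebra by deforming its multiplication in the direction of the bracket. By Kontsevich's formality theorem \cite{kon} this is always possible on a manifold. The same holds for smooth affine varieties in characteristic zero (see \cite{kon2}, \cite{yek}).

Kontsevich asked what can be said for singular spaces \cite[Section 4.1]{kon2}. Mathieu \cite{mat} had found Poisson algebras that cannot be quantized, and Willwacher \cite{wil} gave a related counterexample for modules. On the positive side, Pridham \cite{pri} quantized all local complete intersections, and Losev \cite{los} classified the filtered quantizations of conical symplectic singularities. Our starting point is Filip's paper \cite{fil} on affine toric varieties, which describes their Hochschild cohomology and studies their quantization. These results suggest looking for a criterion that tells which singular Poisson varieties can be quantized. Deformation theory offers a sequence of obstructions in $\HH^3$, but each depends on the choices made before it.

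We prove that there is no effective criterion, even for normal varieties. Consider a finite system of polynomial equations in $k[x_1,\dots,x_n][[\hb]]$ in which each unknown may involve only a prescribed subset of the $x_i$. Such systems can express algebraic partial differential equations. To each of them we attach a normal affine Poisson variety over $\QQ$ that can be quantized over a field $k$ exactly when the system is solvable over $k$ (Theorem \ref{th main}). This has the following consequences.
\begin{itemize}
\item For every $\Sigma^1_1$ set $E\subset\NN$, for example the set of primes, the halting set or its complement, there is a pencil $p_0+\lam p_1$ of Poisson structures on one normal affine variety whose quantizable members are those with $\lam\in E$. Hence quantizability is $\Sigma^1_1$-complete, which is the highest complexity its definition allows.
\item A normal affine Poisson variety over $\CC$ can have a star product modulo every power of $\hb$ and still have no quantization.
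\item Quantizability depends on the ground field, and it can detect rational points on any affine scheme of finite type over $\QQ$.
\end{itemize}

Several ingredients are borrowed. Equations are encoded by points and lines following von Staudt, as in the universality theorems of Mn\"ev \cite{mne} and Vakil \cite{vak}. Expressing derivatives by constraints on variables is a known device in Artin approximation (see \cite{ron}). The use of Euler operators to import Hilbert's tenth problem appears in Denef and Lipshitz \cite{den-lip}. Our rings are multigraded section rings over $\PP^1$, in the spirit of \cite{alt-hau}.

A Mn\"ev type encoding by itself obstructs nothing, because the undeformed configuration always solves its own equations. We therefore force some coordinates to move at order $\hb^2$, using a failure of the Moyal product to respect cubes. This is a second order effect of the kind found by Groenewold \cite{gro} and Mathieu. The other main step is to build a normal variety whose quantization imposes a given finite list of flatness conditions and no others.

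Section 2 contains the definitions and the facts about equations that we need. In Section 3 we attach a normal Poisson variety to a configuration of ideals and compare its quantizations with lifts of the configuration (Propositions \ref{prop star} and \ref{prop rel}). In Section 4 we choose the configuration that belongs to a system of equations. The main theorem and its corollaries are proved in Section 5.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$, $\NN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, where $n\geq1$. The letter $K$ stands for $k[[\hb]]$ or for $k[\hb]/(\hb^q)$ with $q\geq2$. For a vector space $V$ we write $V^K$ for $V[[\hb]]$ or $V[\hb]/\hb^qV[\hb]$, respectively.

\begin{definition}
Let $p$ be a Poisson structure on a commutative $k$-algebra $A$. A \emph{quantization} of $p$ is a continuous $k[[\hb]]$-bilinear associative product on $A[[\hb]]$ such that, for $a,b\in A$,
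$$a*b\equiv ab \pmod{\hb},\qquad a*b-b*a\equiv\hb\, p(a,b)\pmod{\hb^2}.$$
A \emph{star product over $K$} is a continuous $K$-bilinear associative product on $A^K$ with $a*b\equiv ab+\frac{\hb}{2}p(a,b)\pmod{\hb^2}$.
\end{definition}

Star products over $k[[\hb]]$ are the quantizations considered in \cite{fil}. Our results hold for both notions. Recall that a deformation of a unital algebra is unital.

\subsection{Equations with constraints}

\begin{definition}
A \emph{system} $\Sigma$ consists of unknowns $U_1,\dots,U_m$, subsets $J_1,\dots,J_m\subset[n]$ with $J_1=\emptyset$, and finitely many polynomial equations in the $U_i$ with coefficients in $\ZZ[x_1,\dots,x_n,\hb]$. Put $x_J=(x_j)_{j\in J}$. For $\lam\in k$, a \emph{$\lam$-solution over $K$} is a solution with $U_i\in k[x_{J_i}]^K$ for all $i$ and $U_1\equiv\lam\pmod\hb$.
\end{definition}

\begin{definition}
An \emph{elementary system} has finitely many unknowns $u$, each with a subset $J_u\subset[n]$ and a \emph{base value} $u^0\in\ZZ[x_{J_u}]$. It has finitely many equations of the forms
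$$u=1,\qquad u+u'=u'',\qquad uu'=u'',$$
all satisfied by the base values. Among the unknowns there are $\xi_1,\dots,\xi_n$, with $J_{\xi_i}=\{i\}$ and $\xi_i^0=x_i$, and $h_1,h_2,h_3$, with $J_{h_\mu}=\emptyset$ and $h_\mu^0=0$. For all $i<j$ there are an unknown $u_{ij}$ and equations $\xi_i\xi_j=u_{ij}$, $\xi_j\xi_i=u_{ij}$. In a solution over $K$ we require $u\in k[x_{J_u}]^K$.
\end{definition}

For $\lam\in k$ we put $(\kappa_1,\kappa_2,\kappa_3)=(1,\lam,\lam+1)$.

\begin{lemma}\label{lem elem}
For every system $\Sigma$ there is an elementary system $\Sigma'$ with the following properties, for all $k$ and $\lam\in k$.
\begin{enumerate}
\item If $\Sigma$ has a $\lam$-solution over $K$, then $\Sigma'$ has a solution over $K$ with $h_\mu=\kappa_\mu^2\hb^2$ and $u\equiv u^0\pmod{\hb^2}$ for all $u$.
\item If $\Sigma'$ has a solution over $k[[\hb]]$ with $\xi_i=x_i$, $h_\mu\equiv\kappa_\mu^2\hb^2\pmod{\hb^3}$ and $u\equiv u^0\pmod\hb$ for all $u$, then $\Sigma$ has a $\lam$-solution over $k[[\hb]]$.
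\end{enumerate}
\end{lemma}

\begin{proof}
Add unknowns $V,W$ with empty sets of variables. In the equations replace $\hb$ by $V$ and $x_i$ by $\xi_i$, and add
$$V^2=h_1,\qquad 2h_1U_1=h_3-h_2-h_1+h_1VW.$$
For each $U\in\{U_1,\dots,U_m,V,W\}$ add an unknown $U'$ with the same set of variables, and the equation $U^2=U'$.

Now write each unknown other than the $\xi_i$ and $h_\mu$ as $\tilde U/h_1$, where $\tilde U$ is a new unknown with the same set of variables and with base value $0$. Multiply the equations by a power of $h_1$ so that they become integral polynomials divisible by $h_1$. They are then satisfied by the base values. Each can be written as an equality of two expressions built from $1$ and the unknowns by sums and products. We obtain $\Sigma'$ by introducing an unknown with set $[n]$ for each subexpression and for each $\xi_i\xi_j$. An equality $u=u'$ is written as $u\cdot1=u'$.

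For (1) take $\xi_i=x_i$, $V=\hb$, and $W$ with $\hb W=2(U_1-\lam)$. In (2) all quotients $\tilde U/h_1$ have a pole of order at most one in $\hb$, so the equations $U^2=U'$ show that $U_1,\dots,U_m,V,W$ have no pole. Then $V\equiv\pm\hb\pmod{\hb^2}$ and $U_1\equiv\lam\pmod\hb$. It remains to apply the automorphism of $k[[\hb]]$ that sends $V$ to $\hb$.
\end{proof}

\subsection{Sets defined by systems}

A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. By Kleene's normal form, $E\subset\NN$ is a $\Sigma^1_1$ set if and only if there is a computable family of trees $(T_\lam)_{\lam\in\NN}$ such that $\lam\in E$ exactly when $T_\lam$ has an infinite branch. All arithmetical sets are $\Sigma^1_1$. There are $\Sigma^1_1$-complete sets, and they are not arithmetical (see \cite[Chapter 16]{rog}).

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich]\label{th dprm}
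For every recursively enumerable $D\subset\NN^2$ there is a polynomial $P$ over $\ZZ$ such that $(a,b)\in D$ if and only if $P(a,b,c)=0$ for some tuple $c$ of natural numbers.
\end{theorem}
\begin{proof}
See \cite{mati}.
\end{proof}

\begin{proposition}\label{prop tree}
For every $\Sigma^1_1$ set $E\subset\NN$ there is a system which, for every $k$, has a $\lam$-solution over $k[[\hb]]$ if and only if $\lam\in E$, and has a $\lam$-solution over $k[\hb]/(\hb^q)$ for all $\lam\in\NN$ and all $q$.
\end{proposition}

\begin{proof}
First, systems can express substitutions and derivatives. Suppose that $f$ involves only $x_J$, while $g$ and the integral polynomials $\varphi_j$ involve only variables outside $J$. Then $g=f(\varphi)$ if and only if $f-g=\sum_{j\in J}(x_j-\varphi_j)q_j$ for some $q_j$. Any polynomial substitution is a composite of two such substitutions, using fresh variables. If $x'$ is a fresh variable, then $g=\partial f/\partial x_j$ if and only if $f(\dots,x_j+x',\dots)-f-x'g$ is a multiple of $x'^2$.

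Take trees $T_\lam$ for $E$. By attaching to each root a copy of the tree of strictly decreasing sequences, we may assume that every $T_\lam$ has nodes of all depths. Number the nodes of the disjoint union of the $T_\lam$ injectively and computably, so that the root of $T_\lam$ has number $2\lam$. Let $P$ be given by Theorem \ref{th dprm} for the relation ``$b$ is a child of $a$''. Put $\theta_i=x_i\partial/\partial x_i$. Consider the following equations for $U_1$, $g(x_1)$ and $f(x_1,x_2,\dots)$:
\begin{gather*}
\theta_1g=U_1g,\qquad g(1)=1,\qquad P(\theta_1,\theta_2,\dots)f=0,\\
f(x_1,1,1,\dots,1)=g(x_1^2)+\hb f(1,x_1,1,\dots,1).
\end{gather*}
A branch $2\lam=a_0,a_1,\dots$ with $P(a_i,a_{i+1},c_i)=0$ gives the solution
$$U_1=\lam,\qquad g=x_1^\lam,\qquad f=\sum_i\hb^ix^{(a_i,a_{i+1},c_i)}.$$
In the same way a path of length $q$ gives a solution modulo $\hb^q$.

Conversely, take a $\lam$-solution over $k[[\hb]]$. The first two equations force $U_1=\lam\in\NN$ and $g=x_1^\lam$. Write $f=\sum f_{abc}x^{(a,b,c)}$, where the $f_{abc}\in k[[\hb]]$ tend to zero. By the third equation $f_{abc}=0$ unless $b$ is a child of $a$. Put $\phi(b)=\sum_{a,c}f_{abc}$. Since a node has at most one parent, the last equation says that
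$$\sum_{b\text{ child of }a}\phi(b)=\delta_{a,2\lam}+\hb\phi(a).$$
So $\phi$ is nonzero at some child of $2\lam$, and every node with $\phi\neq0$ has a child with $\phi\ne0$. This gives an infinite branch of $T_\lam$.
\end{proof}

\section{Normal varieties attached to configurations of ideals}

\subsection{Configurations}

Let $\eps_0,\dots,\eps_n$ be the standard basis of $\ZZ^{n+1}$. Let $R$ be the $\ZZ^{n+1}$-graded polynomial ring over $R_0=k[x_1,\dots,x_n]$ in the following variables:
$$
\begin{array}{l|l@{\qquad\quad}l|l}
a_1,a_2,a_3,c&\eps_0& o&8\eps_0\\
b_1,b_2,b_3,e&2\eps_0& w_i,z_i\ \ (1\le i\le n)&5\eps_i\\
z&3\eps_0& v_{i1},v_{i2},v_{i3}\ \ (0\le i\le n)&8\eps_i\\
y_1,y_2,y_3&7\eps_0& v&\eps_0+6\eps_1
\end{array}
$$
We abbreviate the degree $d\eps_0$ to $d$. The $y_i$ will carry the points and lines, and the other variables on the left will make them move. The $w_i,z_i$ will impose the constraints. The remaining variables are auxiliary.

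For $\lam\in k$ define a Poisson bracket of degree $0$ on $R$ by
$$\{a_\mu,b_\mu\}=\kappa_\mu z,\qquad\{w_i,x_i\}=z_i,$$
all other pairs of variables having bracket zero. Since $z$ and the $z_i$ are Casimirs, this bracket has the Moyal star product, which we denote by $*$.

\begin{definition}
An ideal $I=(g_1,g_2,\dots)\subset R$ with at least two given generators is \emph{admissible} if:
\begin{itemize}
\item the $g_i$, together with the $v_{i1},v_{i2},v_{i3}$, are distinct members of a system of homogeneous polynomial generators of $R$ over $R_0$, defined over $\QQ$;
\item $\{g_i,g_j\}=0$ and $\{R,I\}\subset I$ for all $\lam$.
\end{itemize}
A \emph{configuration} consists of admissible ideals $I_1,\dots,I_r$, not necessarily distinct, with $r\geq4$, and a set $\cL\subset\{1,\dots,8\}^r$ of \emph{conditions}. A \emph{relation of type} $l\in\cL$ is a tuple of elements $f_j\in(I_j^{l_j})_7$ with $\sum_jf_j=0$.
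\end{definition}

We put $I^m=R$ for $m\le0$. For an admissible ideal we have $\{I^m,I^{m'}\}\subset I^{m+m'}$. Moreover $(I^8)_7=0$, so an ideal with $l_j=8$ takes no part in the condition $l$.

\subsection{The variety}

Fix a configuration. Put $\Lambda=\ZZ^{n+1}\times\ZZ^r\times\ZZ$, with elements $(\nu,l,d)$, and let $\one_j$ be the standard basis vectors of $\ZZ^r$. Put $\alpha=(9\sum_i\eps_i,\sum_j\one_j,r)$. Consider the following list of elements of $\Lambda$:
\begin{itemize}
\item the \emph{critical degrees} $(7,l,r-2)$, $l\in\cL$;
\item $\alpha$, and the sum of $\alpha$ with each standard basis vector of $\Lambda$;
\item a positive multiple of $\alpha$ minus the sum of all the preceding elements, the multiple being so large that the last coordinate is at least $r$.
\end{itemize}
If the list has $N$ members, it defines a surjection $\pi:\ZZ^N\to\Lambda$, and $\pi(1,\dots,1)$ is a positive multiple of $\alpha$. We fix a splitting $\ZZ^N=\Lambda\oplus\ker\pi$. We also fix an integer $M\geq24$ such that $M\geq3l_j$ for all members $(\nu,l,d)$ of the list and all $j$.

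Let $s$ be the coordinate on $\PP^1$. For $\pi(\gamma)=(\nu,l,d)$, let $\cS_\gamma\subset R_\nu\otimes\cO_{\PP^1}(d\infty)$ be the sheaf of sections whose Taylor expansions at $s=1,\dots,r$ have the form
\begin{equation}\label{eq taylor}
\sum_{m\geq0}f_{jm}(s-j)^m,\qquad f_{jm}\in I_j^{\,l_j-Mm}.
\end{equation}
These sheaves form a graded algebra. Using formal monomials $\chi^\gamma$ to record the degree, we put
\begin{gather*}
\cY=\spec_{\PP^1}\bigoplus_{\gamma\in\ZZ^N}\cS_\gamma\chi^\gamma,\qquad S_\gamma=H^0(\PP^1,\cS_\gamma)\chi^\gamma,\\
S=\cO(\cY)=\bigoplus_{\gamma\in\ZZ^N}S_\gamma,\qquad A=\bigoplus_{\gamma\in\NN^N}S_\gamma,\qquad X=\spec A[H_1,\dots,H_N].
\end{gather*}
Extend the bracket of $R$ to $S$ by letting $s$ and the $\chi^\gamma$ be Casimirs. Then extend it to $S[H]$ by
$$\{H_i,F\}=\gamma_iF\quad(F\in S_\gamma),\qquad\{H_i,H_j\}=0.$$
This gives a Poisson structure $p_\lam=p_0+\lam p_1$ on $X$. The variety $X$ and the biderivations $p_0,p_1$ are defined over $\QQ$, and the construction commutes with extension of $k$.

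Formula \eqref{eq taylor} restricts
$$\|l\|:=\sum_j\lceil\max(l_j,0)/M\rceil$$
Taylor coefficients. We call $\gamma$ \emph{good} if $d+1\geq\|l\|$. In that case Hermite interpolation allows us to prescribe these coefficients arbitrarily for a polynomial of degree at most $d$, so $H^1(\PP^1,\cS_\gamma)=0$. If $d\geq\|l\|$, then $H^1(\cS_\gamma(-1))=0$, and $\cS_\gamma$ is globally generated by Castelnuovo--Mumford regularity on $\PP^1_{R_0}$.

\begin{lemma}\label{lem deg}
Let $\gamma\in\NN^N$ and $\pi(\gamma)=(\nu,l,d)$. If $\sum\gamma_i\geq2$, then $d\geq\|l\|$. Consequently $\gamma$ is good unless it is a basis vector with $\pi(\gamma)$ critical. In the critical case the map
$$F\mapsto(\omega_jF(j))_j,\qquad\omega_j=\prod_{i\neq j}(j-i)^{-1},$$
identifies $S_\gamma$ with the module of relations of type $l$.
\end{lemma}

\begin{proof}
If $m=\sum\gamma_i\geq2$, then $\|l\|\le r\lceil m/3\rceil\le rm/2\le m(r-2)\le d$. The degree $0$ is good, and the noncritical members of the list have $\|l\|\le r\le d$. The last claim is Lagrange interpolation: the given map is a bijection from polynomials of degree at most $r-2$ to tuples with sum zero.
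\end{proof}

\begin{proposition}\label{prop normal}
The ring $A$ is a finitely generated normal domain, and $\cY$ is smooth. There is an open subset $\cU\subset\cY$, with complement of codimension at least $3$, which the natural map identifies with a finite union of open sets $D(f)\subset\spec A$ with $f$ homogeneous.
\end{proposition}

\begin{proof}
Away from $s=1,\dots,r$, the variety $\cY$ is locally the product of an open subset of $\PP^1$, $\spec R$ and a torus. Near $s=j$ put $T=\chi^{(0,\one_j,0)}$, and let $g_i$ be the generators of $I_j$. There $\cY$ is an open subset of the product of a torus with the affine space whose coordinates are
$$T^{-1},\qquad(s-j)T^M,\qquad g_iT,$$
the $x_i$, and the remaining polynomial generators of $R$. So $\cY$ is smooth and irreducible, and $S$ is a normal domain. Hence $A=S\cap R[s][\NN^N]$ is a normal domain.

By Gordan's lemma, the sheaf of algebras $\bigoplus_{\gamma\in\NN^N}\cS_\gamma\chi^\gamma$ is generated over $R_0\otimes\cO_{\PP^1}$ in finitely many nonzero degrees $\gamma$. For these, $\cS_{2\gamma}$ is globally generated by Lemma \ref{lem deg}. Let $A'$ be the finitely generated $R_0$-algebra generated by the corresponding $S_{2\gamma}$. The squares of the local generators lie in the image of $A'\otimes\cO_{\PP^1}$, so our sheaf is coherent on $\PP^1_{A'}$. Its ring of sections $A$ is therefore finite over $A'$.

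Let $\mathcal Z\subset\cY$ be the union of the sets $v_{i1}=v_{i2}=v_{i3}=0$ for $0\le i\le n$ and, over each point $s=j$, of the set $(s-j)T^M=g_1T=g_2T=\dots=0$. It has codimension at least $3$. Take $\gamma=(8M,\dots,8M)$, so that $\pi(\gamma)=m\alpha$ with $8M\mid m$. At a point outside $\mathcal Z$ some local section of $\cS_\gamma\chi^\gamma$ is nonzero. Indeed, up to a unit we can take a monomial in the $v_{i1},v_{i2},v_{i3}$, multiplied near $s=j$ by $(g_iT)^m$ or by $((s-j)T^M)^{m/M}$.

Since $\cS_\gamma(-1)$ is globally generated, $\cY\setminus\mathcal Z$ is contained in a finite union $\cU$ of sets $\cY_f=\{f\neq0\}$, where $f\in S_\gamma$ is a product of sections of $\cS_\gamma(-1)$ and of $\cO_{\PP^1}(1)$. Each $\cY_f$ is a principal open subset of the preimage of an affine line, hence is affine. All coordinates of $\gamma$ are positive, so $\cO(\cY_f)=S[1/f]=A[1/f]$. Thus $\cY_f$, which is the preimage of $D(f)$, maps isomorphically onto $D(f)$.
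\end{proof}

\subsection{From lifts of the configuration to star products}

Let $I=(g_1,g_2,\dots)$ be admissible. A \emph{lift} of $I$ over $K$ consists of homogeneous elements $\tilde g_i\equiv g_i\pmod{\hb^2}$ of the Moyal algebra $\bigoplus_\nu R_\nu^K$ that commute with each other and generate a left ideal $\tilde I$ which is two-sided.

Let $\mathsf m$ run over the monomials in the $x_i$ and in the polynomial generators complementary to the $g_i$. The elements $\mathsf m*\tilde g^{*\beta}$ of degree $\nu$ reduce to a basis of $R_\nu$, so they form a topological basis of $R^K_\nu$. Those with $|\beta|\geq m$ span $(\tilde I^m)_\nu$. Thus $(\tilde I^m)_\nu$ is a direct summand of $R_\nu^K$ with reduction $(I^m)_\nu$. Moreover, the coefficients of $\hb^0$ and $\hb^1$ of any of its elements lie in $I^m$.

\begin{proposition}\label{prop star}
Suppose that $I_1,\dots,I_r$ have lifts over $K$ such that, for each $l\in\cL$, every relation of type $l$ is the reduction of a tuple $\tilde f_j\in(\tilde I_j^{l_j})_7$ with sum zero. Then $p_\lam$ has a star product over $K$.
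\end{proposition}

\begin{proof}
For $\gamma\in\NN^N$ with $\pi(\gamma)=(\nu,l,d)$, let $\tilde S_\gamma$ consist of the polynomials in $R^K_\nu[s]$ of degree at most $d$ that satisfy \eqref{eq taylor} with $\tilde I_j$ in place of $I_j$. With $s$ central we have $\tilde S_\gamma*\tilde S_{\gamma'}\subset\tilde S_{\gamma+\gamma'}$.

We claim that $\tilde S_\gamma$ is a direct summand of the $K$-module of polynomials of degree at most $d$, with reduction $S_\gamma$. If $\gamma$ is good, it is the kernel of a surjection onto a sum of the topologically free modules $R^K_\nu/(\tilde I_j^m)_\nu$, and the claim follows. Otherwise, as in Lemma \ref{lem deg}, it is the kernel of the sum map $\bigoplus_j(\tilde I_j^{l_j})_7\to R_7^K$. Lift a $k$-basis of the relations to this kernel, and complete it to a topological basis of the source. On the span of the added vectors the map is injective modulo $\hb$, hence injective. This proves the claim.

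If $F_0+\hb F_1+\cdots\in\tilde S_\gamma$, then $F_1\in S_\gamma$. Subtracting $\hb$ times a lift of $F_1$, we see that there is a $k$-linear section $F\mapsto\tilde F$ with $\tilde F\equiv F\pmod{\hb^2}$. These sections identify $S_\gamma^K$ with $\tilde S_\gamma$ and turn $*$ into a graded star product on $A$. We extend it to $A[H]$ by
$$F\varphi(H)*G\psi(H)=(F*G)\,\varphi\big(H+\tfrac\hb2\gamma'\big)\,\psi\big(H-\tfrac\hb2\gamma\big),\qquad F\in S_\gamma,\ G\in S_{\gamma'}.$$
This product is associative, and its first order term is $\frac12p_\lam$.
\end{proof}

\subsection{From quantizations to deformed ideals}\label{subsec nec}

In this subsection we fix an arbitrary quantization of $p_\lam$. It is not assumed to respect any grading or to be related to the Moyal product.

\begin{lemma}\label{lem ext}
There is a $k[[\hb]]$-algebra $\hat S=\bigoplus_{\gamma\in\ZZ^N}\hat S_\gamma$, with $\hb$-adically complete torsion-free components, and a graded embedding of Poisson algebras $\hat S/\hb\hat S\subset S[H]$. This embedding is onto in degree $\gamma$ if $\gamma$ is good or $\gamma\in\NN^N$.
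\end{lemma}

\begin{proof}
Let $Q_q$ be the quantized algebra modulo $\hb^q$, and let $\hat H_1$ be a lift of $H_1$ to the quantized algebra. The derivation $\hb^{-1}[\hat H_1,\cdot]$ acts on $Q_q$. On each quotient $\hb^iQ_q/\hb^{i+1}Q_q$ it is diagonalizable with integer eigenvalues. Its generalized eigenspaces therefore define algebra gradings of the $Q_q$, compatible in $q$, which lift the grading by $\gamma_1$. Choose a lift $\hat H_2$ of degree $0$ for these gradings and repeat. After $N$ steps the $Q_q$ have compatible $\ZZ^N$-gradings lifting that of $A[H]$.

Inner derivations of $Q_q$ are nilpotent, so the powers of any element form an Ore set. The localization at a lift of $f$ depends only on $D(f)$, is flat over $k[\hb]/(\hb^q)$, and is graded if $f$ is homogeneous. The cover of $\cU$ from Proposition \ref{prop normal} thus gives graded \v Cech complexes $C_q$, with exact sequences
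$$0\to C_1\xrightarrow{\hb^q}C_{q+1}\to C_q\to0.$$
Since $\cY$ is smooth and $\cY\setminus\cU$ has codimension at least $3$, for $i=0,1$ we have
$$H^i(C_1)_\gamma=H^i(\cY,\cO)_\gamma[H]=H^i(\PP^1,\cS_\gamma)[H].$$
Put $\hat S_\gamma=\varprojlim_qH^0(C_q)_\gamma$. By flatness and left exactness this module is complete and torsion-free, and its reduction embeds in $S_\gamma[H]$. For good $\gamma$ all sections lift because $H^1$ vanishes. For $\gamma\in\NN^N$ they already lift to $\varprojlim(Q_q)_\gamma$.
\end{proof}

Put $\hat B=\hat S_0$. This is a possibly noncommutative deformation of $B=k[x,H]$. We will often use the following consequences of completeness. If $\gamma$ is good, then lifts of generators (resp.\ of a basis) of the finite $R_0$-module $S_\gamma$ are generators (resp.\ a basis) of $\hat S_\gamma$, both as a left and as a right $\hat B$-module. Hence, for good $\gamma$, $\delta$ and $\gamma+\delta$,
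\begin{equation}\label{eq nak}
S_\gamma S_\delta=S_{\gamma+\delta}\quad\text{implies}\quad\hat S_\gamma\hat S_\delta=\hat S_{\gamma+\delta}=\hat S_\delta\hat S_\gamma.
\end{equation}

Let $t_j$ be a lift of $\chi^{(0,-\one_j,0)}$. For $1\le m\le8$ define
$$\hat R_\nu=\hat S_{(\nu,0,0)},\qquad\hat I^{(m)}_{j,\nu}=t_j^m\hat S_{(\nu,m\one_j,0)}\subset\hat R_\nu.$$
All degrees here are good. So $\hat R=\bigoplus\hat R_\nu$ is a deformation of $R[H]$, and $\hat I^{(m)}_{j,\nu}$ is a $\hat B$-subbimodule with reduction $(I_j^m)_\nu[H]$. Any of its elements that lift a basis of $(I_j^m)_\nu$ form a basis of it.

\begin{proposition}\label{prop rel}
\begin{enumerate}
\item $\hat I_j^{(m)}=\bigoplus_\nu\hat I^{(m)}_{j,\nu}$ is a two-sided ideal of $\hat R$. For homogeneous $f_1,f_2,f_3\in I_j$, the ideal $\hat I_j^{(3)}$ contains a product $\hat f_1\hat f_2\hat f_3$ of homogeneous lifts.
\item Every relation of type $l\in\cL$ lifts to a tuple $\hat f_j\in\hat I^{(l_j)}_{j,7}$ with sum zero.
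\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq nak} we have $t_j\hat R=\hat Rt_j$, which gives the first claim. It also gives an automorphism $\theta$ of $\hat R$, trivial modulo $\hb$, with $t_jf=\theta(f)t_j$. If $u_i$ lifts $f_i\chi^{(\deg f_i,\one_j,0)}$, then
$$t_j^3u_1u_2u_3=\theta^2(t_ju_1)\,\theta(t_ju_2)\,(t_ju_3).$$

(2) Put $d=r-2$, $O=\hat S_{(0,0,d)}$ and $O_j=t_j^{l_j}\hat S_{(0,l_j\one_j,d)}\subset O$. The reduction of $O$ consists of the polynomials in $B[s]$ of degree at most $d$, and that of $O_j$ consists of those vanishing at $s=j$. So there is a right $\hat B$-linear map $\phi_j:O\to\hat B$ with kernel $O_j$ that lifts $F\mapsto\omega_jF(j)$. The maps $\phi_1,\dots,\phi_{r-1}$ form a basis of the dual left module, and $\sum_{j=1}^r\phi_j\equiv0\pmod\hb$. After multiplying them on the left by units congruent to $1$, we may assume that $\sum_j\phi_j=0$. Since $\hat S_{(7,0,d)}=O\otimes_{\hat B}\hat R_7$, we obtain maps $\phi_j\otimes1:\hat S_{(7,0,d)}\to\hat R_7$ with sum zero.

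By Lemma \ref{lem deg}, the given relation comes from an element of $S_\gamma$ with $\gamma\in\NN^N$. This element lifts by Lemma \ref{lem ext}. Multiplying by a lift of a monomial with degree in $\ker\pi$, we get a lift $\hat F\in\hat S_{(7,l,d)}$. Put $G=t_1^{l_1}\cdots t_r^{l_r}\hat F$. By \eqref{eq nak}, $G\in t_j^{l_j}\hat S_{(7,l_j\one_j,d)}$ for each $j$. Furthermore
$$\hat S_{(7,l_j\one_j,d)}=O\,\hat S_{(7,l_j\one_j,0)}+\hat S_{(0,l_j\one_j,d)}\hat R_7,$$
because this holds modulo $\hb$. As $t_jO=Ot_j$, it follows that $G\in O\hat I^{(l_j)}_{j,7}+O_j\hat R_7$. The elements $\hat f_j=(\phi_j\otimes1)(G)$ therefore have the required properties.
\end{proof}

\section{The configuration of a system of equations}

Fix an elementary system $\Sigma'$. Its configuration consists of all the ideals and conditions introduced in Subsections \ref{subsec points} and \ref{subsec cubes}. In describing a condition we list only the ideals whose exponent is not $8$. Statements about $\hat B$ and $\hat R$ refer to an arbitrary quantization of the resulting $(X,p_\lam)$, as in Subsection \ref{subsec nec}.

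\subsection{Points and lines}\label{subsec points}

We introduce the following symbols, which we call \emph{points}:
\begin{itemize}
\item $y_1$, $y_2$, $y_3$, $y_1-y_2$ and $y_2-y_3$, with $J=\emptyset$;
\item $y_1-uy_2$, $y_1-uy_3$ and $y_2-uy_3$ for each unknown $u$, with $J=J_u$;
\item $y_1-uy_2-u'y_3$ for each equation $u+u'=u''$, with $J=[n]$.
\end{itemize}
For a point $P$, let $P^0\in R_7$ be obtained by substituting the base values. We attach to $P$ the admissible ideal
$$I_P=(P^0,\ o,\ z_i~|~i\in J).$$
Different points give different members of the configuration, even when their ideals agree. Note that $(I_P)_7=R_0P^0$.

We write $P\in\lan P',P''\ran$ for the condition in which $I_P$, $I_{P'}$ and $I_{P''}$ have exponent $1$. For all $u$ we impose
\begin{equation}\label{eq frame}
\begin{gathered}
y_1-y_2,\ y_1-uy_2\in\lan y_1,y_2\ran,\qquad y_2-y_3,\ y_2-uy_3\in\lan y_2,y_3\ran,\\
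y_1-uy_3\in\lan y_1,y_3\ran,\ \lan y_1-uy_2,\,y_2-y_3\ran,\ \lan y_1-y_2,\,y_2-uy_3\ran.
\end{gathered}
\end{equation}
For the equations $u=1$, $uu'=u''$ and $u+u'=u''$ we impose, respectively,
\begin{equation}\label{eq staudt}
\begin{gathered}
y_1-uy_2\in\lan y_1-y_2,\,y_3\ran,\\
y_1-u''y_3\in\lan y_1-uy_2,\,y_2-u'y_3\ran,\\
y_1-uy_2-u'y_3\in\lan y_1-uy_2,\,y_3\ran,\ \lan y_1-u'y_3,\,y_2\ran,\ \lan y_1-u''y_3,\,y_2-y_3\ran.
\end{gathered}
\end{equation}
In each condition $P\in\lan P',P''\ran$, the form $P^0$ is an $R_0$-linear combination of the two linearly independent forms $P'^0$ and $P''^0$. This relation generates all relations of that type.

\begin{lemma}\label{lem staudt}
Put $L_P=\hat I^{(1)}_{P,7}$. There are lifts $Y_i\in\hat R_7$ of the $y_i$ and lifts $\hat u\in\hat B$ of the $u^0$ such that each $L_P$ is generated, as a left $\hat B$-module, by the element obtained from $P$ by substituting $Y_i$ and $\hat u$. The elements $\hat u$ satisfy the equations of $\Sigma'$.
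\end{lemma}

\begin{proof}
Each $L_P$ is free of rank one. By Proposition \ref{prop rel}(2), a condition $P\in\lan P',P''\ran$ gives $L_P\subset L_{P'}+L_{P''}$. Choose generators $Y_i$ of $L_{y_i}$ lifting $y_i$. Rescale $Y_2$ and $Y_3$ by units congruent to $1$ so that $Y_1-Y_2$ and $Y_2-Y_3$ generate $L_{y_1-y_2}$ and $L_{y_2-y_3}$.

By \eqref{eq frame}, the three points attached to $u$ have generators $Y_1-\hat uY_2$, $Y_1-\hat u_1Y_3$ and $Y_2-\hat u_2Y_3$. The last two conditions in \eqref{eq frame} give $\hat u=\hat u_1=\hat u_2$. The first line of \eqref{eq staudt} gives $\hat u=1$. The second gives
$$Y_1-\hat u''Y_3=(Y_1-\hat uY_2)+\hat u(Y_2-\hat u'Y_3),$$
so $\hat u''=\hat u\hat u'$. In the third line, the first two conditions show that $Y_1-\hat uY_2-\hat u'Y_3$ is a generator, and the last gives $\hat u''=\hat u+\hat u'$.
\end{proof}

\subsection{An identity between cubes}\label{subsec cubes}

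Fix $\mu\in\{1,2,3\}$ and write $a,b,\kappa,h$ for $a_\mu,b_\mu,\kappa_\mu,h_\mu$. Let $f_1,\dots,f_8\in R_2$ be the elements
$$b+\tau(a^2+e),\quad b+\tau ac\quad(\tau=3,6,-2),\qquad b+e,\quad b-e,$$
and let $m_j$ be the coefficient of $a^2$ in $f_j$. The ideals $(f_j,z)$ are admissible, and
$$((f_j,z)^3)_7=R_1f_j^3\oplus R_0zf_j^2.$$
In the Moyal product $f_j*f_j=f_j^2$. The only correction term in $f_j*f_j^2$ is $\frac18\kappa^2\hb^2z^2\,\partial_a^2f_j\cdot\partial_b^2(f_j^2)$. Hence, for $g\in R_1$,
\begin{equation}\label{eq moyal}
g*f_j*f_j*f_j=gf_j^3+\tfrac32\kappa\hb z(\partial_ag)f_j^2+\tfrac12\kappa^2\hb^2z^2m_jg.
\end{equation}

\begin{lemma}\label{lem cubes}
There are $g_1,\dots,g_8\in R_1$ with $\sum g_jf_j^3=ce^3$. If $g_j\in R_1$ and $\zeta\in R_0$ satisfy $\sum g_jf_j^3=\zeta ce^3$, then $\sum m_jg_j=-\zeta c$.
\end{lemma}

\begin{proof}
The first claim follows from the identities
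\begin{gather*}
360\,b^2t=32(b+3t)^3-5(b+6t)^3-27(b-2t)^3,\\
ce^3=-3c\cdot b^2(a^2+e)+3a\cdot b^2(ac)+\tfrac c2\big((b+e)^3-(b-e)^3\big).
\end{gather*}
For the second, put $G_i=\sum m_j^ig_j$, and let $G$ be the coefficient of $(b+e)^3$ minus that of $(b-e)^3$. Regard $\sum g_jf_j^3$ as a polynomial in $b$ and $e$. Its coefficients at $e$, $e^3$ and $b^2e$ are $3a^4G_3$, $G_3+G$ and $3(G_1+G)$. So $G_3=0$, $G=\zeta c$ and $G_1=-\zeta c$.
\end{proof}

We add to the configuration the admissible ideals
$$(e,o),\qquad I'=(y_1-ce^3,o),\qquad I''=(2y_2-cz^2,o),$$
and the eight ideals $(f_j,z)$ for each $\mu$. We add the conditions
\begin{align}
&(e,o)^3,\quad I',\quad I_{y_1},\label{eq cond a}\\
&(f_1,z)^3,\ \dots,\ (f_8,z)^3,\quad I',\quad I'',\quad I_{y_1-hy_2}\qquad(\mu=1,2,3).\label{eq cond b}
\end{align}
This completes the configuration, and with it the definition of $(X,p_\lam)$.

\begin{proposition}\label{prop suff}
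If $\Sigma'$ has a solution over $K$ with $h_\mu=\kappa_\mu^2\hb^2$ and $u\equiv u^0\pmod{\hb^2}$ for all $u$, then $p_\lam$ has a star product over $K$.
\end{proposition}

\begin{proof}
Lift $I_P$ by substituting the solution into $P$ and keeping $o$ and the $z_i$. This is a lift, because commutators with an element of $k[x_J,y_1,y_2,y_3]^K$ lie in the ideal generated by the $z_i$, $i\in J$. Lift all other ideals by their given generators. We check the hypothesis of Proposition \ref{prop star}.

The relations of types \eqref{eq frame} and \eqref{eq staudt} lift because we have a solution. Those of type \eqref{eq cond a} lift unchanged. A relation of type \eqref{eq cond b} has the form
$$\sum_j(g_jf_j^3+\beta_jzf_j^2)+\zeta(y_1-ce^3)+\eta(2y_2-cz^2)-\zeta'y_1=0,$$
with $\beta_j,\zeta,\eta,\zeta'\in R_0$. Comparing coefficients of $y_1$, $y_2$ and $z$ gives $\zeta'=\zeta$, $\eta=0$, $\sum\beta_jf_j^2=0$ and $\sum g_jf_j^3=\zeta ce^3$. By Lemma \ref{lem cubes},
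\begin{multline*}
\sum_j\big(g_jf_j^3+\tfrac12\kappa^2\hb^2z^2m_jg_j+\beta_jzf_j^2\big)+\zeta(y_1-ce^3)\\
-\tfrac12\kappa^2\hb^2\zeta(2y_2-cz^2)-\zeta(y_1-\kappa^2\hb^2y_2)=0.
\end{multline*}
By \eqref{eq moyal} and $h=\kappa^2\hb^2$, each term lies in the required power of the lifted ideal.
\end{proof}

The next result shows that no quantization can avoid this motion of $h$.

\begin{proposition}\label{prop anomaly}
For every quantization of $p_\lam$ we have $\hat h_\mu\equiv\kappa_\mu^2\hb^2\pmod{\hb^3}$.
\end{proposition}

\begin{proof}
STEP 1: Comparison with the Moyal product.

Choose lifts in $\hat R$ of the variables of degrees $1$, $2$ and $3$. By a \emph{monomial} we mean the average, over all orderings, of a product of these lifts. For $d<7$ the monomials of degree $d$ form a left $\hat B$-basis of $\hat R_d$. For $d=7$ they do so together with $Y_1,Y_2,Y_3$.

Put $Z=\hb\hat z$. We call $Z$ and the lifts of degrees $1$ and $2$ \emph{letters}. For $d\le7$ let $\cT_d\subset\hat R_d$ be the left $\hat B$-span of the monomials with $\hat z$ replaced by $Z$. It is a closed submodule. Since $z$ has degree $3$, we have
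$$\cT_d=\hat R_d\ \text{ for }d\le2,\qquad\hb\hat R_d\subset\cT_d\ \text{ for }d\le5.$$
It follows that the following elements lie in $\hb\cT$:
\begin{itemize}
\item $[\hat a_i,\hat b_i]-\kappa_iZ$ and the commutators of all other pairs of letters, because they lie in $\hb^2\hat R_d$ with $d\le5$;
\item the commutators of $\hat B$ with $Z$, because they lie in $\hb^2\hat R_3$;
\item the commutators of $\hat B$ with $\hat B$ and with the other letters, because they lie in $\hb\hat R_d$ with $d\le2$.
\end{itemize}
Let $\cW_d$ be the span of all products of letters and elements of $\hat B$ of total degree $d\le7$. Modulo $\hb\cW_d$, such a product can be reordered as if the only nonzero commutators were $[\hat a_i,\hat b_i]=\kappa_iZ$. So $\cW_d\subset\cT_d+\hb\cW_d$. Iterating and using that $\cT_d$ is closed, we get $\cW_d=\cT_d$.

Thus, in degrees at most $7$, $\cT$ is closed under multiplication, and $\cT/\hb\cT$ is $B[a_i,b_i,c,e,Z]$ with the $B$-linear Moyal product in which $Z$ replaces $\hb z$. Our symmetrized monomials correspond to the ordinary monomials.

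STEP 2: Lifting two relations.

Take $g_j$ with $\sum g_jf_j^3=ce^3$. We apply Proposition \ref{prop rel}(2) to the relations
$$ce^3+(y_1-ce^3)-y_1=0,\qquad\sum_jg_jf_j^3+(y_1-ce^3)+0-y_1=0$$
of types \eqref{eq cond a} and \eqref{eq cond b}. The first gives $F_0+G'\in\hat BY_1$. Here $F_0$ lifts $ce^3$ and lies in the ideal $\hat I^{(3)}$ attached to $(e,o)$, and $G'$ generates the module $\hat I^{(1)}_7$ attached to $I'$. Let $G''$ be a generator of the corresponding module for $I''$ that lifts $2y_2-cz^2$. The second relation gives
$$\sum_{j=1}^8F_j+\beta G'+\eta G''-\beta'(Y_1-\hat hY_2)=0,$$
where $\beta,\beta',\eta\in\hat B$ and $\beta\equiv\beta'\equiv1\pmod\hb$. Each $F_j$ lifts $g_jf_j^3$ and lies in the ideal $\hat I^{(3)}$ attached to $(f_j,z)$. With $\Xi=\sum_{j=1}^8F_j-\beta F_0$ we obtain
\begin{equation}\label{eq xi}
\Xi+\eta G''+\beta'\hat hY_2\in\hat BY_1.
\end{equation}

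STEP 3: Comparing coefficients.

By Proposition \ref{prop rel}(1), the module $\hat I^{(3)}_7$ attached to $(f_j,z)$ has a basis consisting of products $\hat gf'f''f'''$ with $g\in\{a_1,a_2,a_3,c\}$, and one product $z'f'f''$. Here primes denote suitable lifts of $f_j$ and $z$. The coefficient of $F_j$ at the last product is divisible by $\hb$, and $\hb z'\in Z+\hb\cT_3$. So $F_j\in\cT_7$, and its class in $\cT_7/\hb\cT_7$ is $g_j*f_j*f_j*f_j$ modulo $BZf_j^2$. In the same way $F_0\in\cT_7$, with class $ce^3$. By \eqref{eq moyal} and Lemma \ref{lem cubes}, the class of $\Xi$ lies in
$$-\tfrac12\kappa^2cZ^2+\sum_jBZf_j^2.$$
Hence, in our basis of $\hat R_7$, the element $\Xi$ has coefficient $0$ at $Y_2$, and its coefficient at the monomial lifting $cz^2$ is $-\frac12\kappa^2\hb^2$ modulo $\hb^3$. The corresponding coefficients of $G''$ are $2$ and $-1$ modulo $\hb$. So the coefficient at $cz^2$ in \eqref{eq xi} gives $\eta\equiv-\frac12\kappa^2\hb^2\pmod{\hb^3}$. The coefficient at $Y_2$ then gives $\hat h\equiv\kappa^2\hb^2\pmod{\hb^3}$.
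\end{proof}

\subsection{The constraints}

So far the $\hat u$ lie in a noncommutative ring and could depend on all the $x_i$ and $H_i$.

\begin{proposition}\label{prop constr}
The map $k[x][[\hb]]\to\hat B$, $x_i\mapsto\hat\xi_i$, is an injective homomorphism of $k[[\hb]]$-algebras. Each $\hat u$ lies in the image of $k[x_{J_u}][[\hb]]$.
\end{proposition}

\begin{proof}
The $\hat\xi_i$ lift the $x_i$, and they commute by Lemma \ref{lem staudt}. This proves the first claim.

Let $j_0$ be the index of the ideal $(e,o)$. For $J\subset[n]$ let $\Gamma_J$ consist of the following degrees, which we list with an $R_0$-basis of $H^0(\cS_\gamma)$:
$$
\begin{array}{l|l}
\text{a basis of }\ker\pi,\text{ and }(0,-\one_{j_0},0)&1\\
(0,M\one_i,1),\ \ 1\le i\le r&s-i\\
(8\eps_i,0,0),\ \ 1\le i\le n&v_{i1},v_{i2},v_{i3}\\
(\eps_0+6\eps_1,0,0)&v\\
(5\eps_i,0,0),\ \ i\in[n]\setminus J&w_i,z_i
\end{array}
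$$
Let $\gamma\in\Gamma_J$, and let $I_j=I_P$ be the ideal of a point whose set is contained in $J$. For $\delta=(0,-\one_j,0)$ and for $\delta=(7,\one_j,0)$, the degrees $\gamma$, $\delta$ and $\gamma+\delta$ are good, and $S_\gamma S_\delta=S_{\gamma+\delta}$. This is clear for the first row, as $j\neq j_0$. For the second row it follows from $(I_i^{M-1})_0=0$ and $(I_i^M)_7=0$. For the other rows, with $\gamma=(\nu,0,0)$, the table of variables shows that $(I_P)_{\nu+7\eps_0}=R_\nu P^0$. Since $L_P=\hat S_{(0,-\one_j,0)}\hat S_{(7,\one_j,0)}$, we conclude from \eqref{eq nak} that
\begin{equation}\label{eq comm}
\hat S_\gamma L_P=L_P\hat S_\gamma.
\end{equation}

Let $\mathbf g$ be a column of lifts of the listed basis. Define a continuous algebra homomorphism $\rho$ from $\hat B$ to square matrices over $\hat B$ by $\mathbf gf=\rho(f)\mathbf g$. If $Y$ generates $L_P$, then \eqref{eq comm} gives $\mathbf gY=C_YY\mathbf g$ for a matrix $C_Y$ over $\hat B$ with $C_Y\equiv1\pmod\hb$. The entries of $Y_1\mathbf g$ and $Y_2\mathbf g$ are left linearly independent. Taking $Y=Y_1$, $Y_2$ and $Y_1-Y_2$, we see that $C_{Y_1}=C_{Y_2}=:C$. If $J_u\subset J$, then taking $Y=Y_1-\hat uY_2$ gives $\rho(\hat u)C=C\hat u$.

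Let $\hat B_J$ be the set of $f\in\hat B$ such that $\rho(f)C=Cf$ for all $\gamma\in\Gamma_J$. It is a closed $k[[\hb]]$-subalgebra, and $\hb f\in\hat B_J$ implies $f\in\hat B_J$. We have just seen that it contains every $\hat u$ with $J_u\subset J$. In particular it contains the $\hat\xi_i$ with $i\in J$.

Let $f\in\hat B_J$, with reduction $\bar f\in k[x,H]$. Since $C\equiv1\pmod\hb$ and $B$ is commutative, $\rho(f)=CfC^{-1}\equiv f\pmod{\hb^2}$. So $\bar f$ Poisson commutes with the listed basis of $S_\gamma$, for each $\gamma\in\Gamma_J$. For the first four rows this says that $\sum_i\gamma_i\,\partial\bar f/\partial H_i=0$. These degrees span $\QQ^N$, so $\bar f\in k[x]$. The last row then gives $\partial\bar f/\partial x_i=0$ for $i\notin J$. Thus $\bar f\in k[x_J]$, and $(f-\bar f(\hat\xi))/\hb$ again lies in $\hat B_J$. Repeating this, we find that $f$ lies in the image of $k[x_J][[\hb]]$.
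\end{proof}

\section{Deformation quantization of normal affine varieties}

In this section a \emph{normal variety over $\QQ$} is geometrically integral and geometrically normal. We write $X_k$ for its base change to $k$.

\begin{theorem}\label{th main}
For every system $\Sigma$ there are a normal affine variety $X$ over $\QQ$ and a pencil of Poisson structures $p_\lam=p_0+\lam p_1$ on $X$ such that, for every field $k$ of characteristic $0$ and every $\lam\in k$, the following are equivalent:
\begin{enumerate}
\item $(X_k,p_\lam)$ has a star product over $k[[\hb]]$;
\item $(X_k,p_\lam)$ has a quantization;
\item $\Sigma$ has a $\lam$-solution over $k[[\hb]]$.
\end{enumerate}
Moreover, if $\Sigma$ has a $\lam$-solution over $k[\hb]/(\hb^q)$, then $(X_k,p_\lam)$ has a star product over $k[\hb]/(\hb^q)$.
\end{theorem}

\begin{proof}
Let $\Sigma'$ be given by Lemma \ref{lem elem}, and let $(X,p_\lam)$ be attached to its configuration. By Proposition \ref{prop normal}, $X_k$ is an integral normal affine variety for every $k$. Lemma \ref{lem elem}(1) and Proposition \ref{prop suff} show that (3) implies (1), and they also give the last statement. Clearly (1) implies (2).

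Assume (2). By Lemma \ref{lem staudt} and Proposition \ref{prop constr}, the elements $\hat u$ define a solution of $\Sigma'$ over $k[[\hb]]$ with $\xi_i=x_i$ and $u\equiv u^0\pmod\hb$. By Proposition \ref{prop anomaly} this solution satisfies $h_\mu\equiv\kappa_\mu^2\hb^2\pmod{\hb^3}$. Now (3) follows from Lemma \ref{lem elem}(2).
\end{proof}

\begin{corollary}\label{cor set}
For every $\Sigma^1_1$ set $E\subset\NN$ there are a normal affine variety $X$ over $\QQ$ and a pencil of Poisson structures $p_\lam$ on $X$ such that, for every $k$,
$$\{\lam\in k~|~(X_k,p_\lam)\text{ has a quantization}\}=E.$$
Moreover, for every $\lam\in\NN$ the structure $p_\lam$ has a star product modulo every power of $\hb$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th main} to the system of Proposition \ref{prop tree}.
\end{proof}

\begin{corollary}
There is a normal affine Poisson variety over $\QQ$ that has a star product modulo every power of $\hb$, but has no quantization over any extension field.
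\end{corollary}
\begin{proof}
Take $E=\emptyset$ and $\lam=0$ in Corollary \ref{cor set}.
\end{proof}

\begin{corollary}
Fix $k$. No algorithm decides, from a presentation of a normal affine Poisson variety over $\QQ$, whether it can be quantized over $k$. For $k=\QQ$ and $k=\CC$ this problem is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
Take a $\Sigma^1_1$-complete set $E$ in Corollary \ref{cor set}, and fix a presentation of $X$, $p_0$ and $p_1$. Then $\lam\mapsto(X,p_\lam)$ is a computable reduction of $E$ to the problem.

Conversely, a Gr\"obner basis gives a computable basis of the coordinate ring. A quantization is then a countable family of structure constants subject to an arithmetical condition. So its existence over a computable field is a $\Sigma^1_1$ property. Over $\CC$ the structure constants generate a countable field, so $\CC$ may be replaced by the algebraic closure of $\QQ(t_1,t_2,\dots)$, which is computable.
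\end{proof}

\begin{corollary}
For every affine scheme $V$ of finite type over $\QQ$ there is a normal affine Poisson variety over $\QQ$ that can be quantized over $k$ if and only if $V(k)\neq\emptyset$. In particular, there is one that can be quantized over $\CC$ but not over $\RR$.
\end{corollary}

\begin{proof}
Let $\Sigma$ consist of $U_1=0$ and integral equations for $V$ in $U_2,\dots,U_m$, with all $J_i$ empty. Take $\lam=0$, and note that $V(k[[\hb]])\neq\emptyset$ if and only if $V(k)\neq\emptyset$. For the last claim use the equation $U_2^2+1=0$.
\end{proof}

\begin{remark}
The varieties we construct have large dimension, and we have not tried to minimize it. By \cite{pri}, those that carry a Poisson structure without a quantization are not local complete intersections. We do not know whether Theorem \ref{th main} can be achieved with Gorenstein varieties or with isolated singularities.
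\end{remark}

\end{document}
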